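# Koopman Mode Decompositions Converge for Almost Every Noisy Dynamical System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a spectral theorem for non-normal Koopman operators. Consider a $C^1$ map of the $d$-dimensional torus, driven by Gaussian noise of any positive strength. For almost every such map, the nonzero Koopman eigenvalues are simple, and the Koopman mode decomposition of every square-integrable observable converges absolutely and uniformly from the first time step. No hyperbolicity, invertibility, reversibility or preservation of volume is assumed. The $j$th spectral projection has norm at most $\exp(Cj^{1/d})$, and this exponent is sharp. The eigenvalues obey the Weyl law of the noise, whatever the map. It follows that truncated decompositions are nearly optimal reduced-order models, and that Extended Dynamic Mode Decomposition recovers the whole spectrum from $M$ snapshots with error $M^{-1/2+o(1)}$. We also prove absolute convergence at all positive times for diffusions with almost every analytic drift. Examples show that the theorem fails for exceptional maps, and for an open set of maps when the noise is bounded.

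## 1. Introduction

Let a state $x_t$ on the torus $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$ evolve according to
$$x_{t+1}=F(x_t)+\sqrt{2\sigma}\,\eta_t,\qquad t=0,1,2,\ldots. \tag{1.1}$$
Here $F:\mathbb T^d\to\mathbb T^d$ is a map, $\sigma>0$, and the $\eta_t$ are independent standard Gaussian vectors. The *Koopman operator* advances an observable $g$ by one step in expectation:
$$[\mathcal Kg](x)=\mathbb E[g(x_1)\mid x_0=x]=[e^{\sigma\Delta}g](F(x)). \tag{1.2}$$
An eigenfunction $\phi$ with eigenvalue $\lambda$ is a coherent observable, since $\mathbb E[\phi(x_t)\mid x_0]=\lambda^t\phi(x_0)$. Data-driven methods estimate such eigenpairs from snapshots of (1.1). They then forecast and reduce the system through the *Koopman mode decomposition* (KMD) [21]
$$\mathcal K^tg=\sum_{j=1}^\infty\lambda_j^t\,c_j(g)\,\phi_j. \tag{1.3}$$
When is (1.3) true?

For invertible, measure-preserving systems without noise, $\mathcal K$ is unitary but may have continuous spectrum. Colbrook, Drysdale and Horning [6] replace the sum by an integral of generalized eigenfunctions, which their Rigged DMD algorithm computes. Completeness of these modes comes from the nuclear spectral theorem. They pose the extension to non-unitary, non-normal Koopman operators, where that theorem is unavailable, as an open problem.

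Noise makes $\mathcal K$ compact, but this does not give (1.3). Eigenfunctions of a compact non-normal operator can be scarce, and an expansion in them can diverge even when they are complete. Arnold's cat map with Gaussian noise has no nonconstant eigenfunction at all (section 6.1).

This paper shows that such failures have probability zero. For every dimension and every $\sigma>0$, the KMD holds for almost every $F$, with sharp control of its terms (Theorem 3.1). The same is true for stochastic differential equations (Theorem 3.2).

The proof compares two estimates on how eigenvalues respond to changes in $F$.

- **An ill-conditioned eigenvalue moves quickly.** Its derivatives involve the product of a left eigenfunction and the gradient of a right eigenfunction. The noise makes both factors analytic, with controlled growth, so the product cannot be very small.
- **Eigenvalues move slowly on average.** Along a line of maps, the length of their paths is controlled by the number of zeros of certain Fredholm determinants.

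Hence ill-conditioning is rare. Both estimates hold uniformly for Galerkin matrices. These matrices are almost surely diagonalizable, and their decompositions pass to the limit.

Section 2 fixes the setting. Section 3 states the main theorems and relates them to earlier work. Section 4 gives the two estimates and proves Theorem 3.1. Section 5 treats reduced-order models and data-driven approximation, and section 6 contains examples. The remaining proofs are in the appendices.

## 2. Background: Koopman operators with noise

We use normalized Lebesgue measure, the $L^2$ norm $\|\cdot\|$, and the *bilinear* pairing $\langle f,g\rangle=\int fg$. Write $e_k(x)=e^{ik\cdot x}$ and $H=e^{\sigma\Delta}$. Positive constants $C$ and $c$ may change between occurrences.

### 2.1. Eigenvalues and condition numbers

List $\mathbb Z^d$ as $k_1,k_2,\ldots$ by increasing Euclidean length. Then $|k_j|=(j/v_d)^{1/d}+O(1)$, where $v_d$ is the volume of the unit ball. Since $\mathcal Ke_k=e^{-\sigma|k|^2}e^{ik\cdot F}$, the singular values of $\mathcal K$ on $L^2$ satisfy
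$$s_j(\mathcal K)\le\sum_{i\ge j}e^{-\sigma|k_i|^2}\le Cj\,e^{-\sigma|k_j|^2}. \tag{2.1}$$

A simple eigenvalue $\lambda$, with right and left eigenvectors $u$ and $v$, has spectral projection $\Pi=\langle\cdot,v\rangle u/\langle u,v\rangle$. Its *condition number* is
$$\kappa(\lambda)=\|\Pi\|=\frac{\|u\|\,\|v\|}{|\langle u,v\rangle|}.$$
The natural frequency scale of its eigenfunctions is
$$\mu(\lambda)=\big(1+\log^+(1/|\lambda|)\big)^{1/2}.$$

### 2.2. Galerkin approximations

Constants are invariant under $\mathcal K$, and it is convenient to remove them. Let $P_N$ be the orthogonal projection onto $V_N=\operatorname{span}\{e_k:0<|k|\le N\}$, and let $P_\infty$ project onto the space $V_\infty$ of mean-zero functions. Set
$$T_N=P_N\mathcal KP_N\quad\text{on }V_N,\qquad 1\le N\le\infty.$$
By compactness, $T_N\to T_\infty$ in norm.

The kernel of $\mathcal K$ is continuous and strictly positive. By Doeblin's theorem, $1$ is a simple eigenvalue and all other eigenvalues have modulus less than one. Let $\Pi_1$ be its projection. Then $P_\infty$ maps $\ker\Pi_1$ isomorphically onto $V_\infty$ and intertwines $\mathcal K$ with $T_\infty$. Thus the remaining eigenvalues of $\mathcal K$ are those of $T_\infty$, and their condition numbers agree up to a fixed factor.

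### 2.3. Almost every system

Let $\mathbf e_1,\ldots,\mathbf e_d$ be the coordinate vectors. For an index $\alpha=(k,i,h)$ with $k\in\mathbb Z^d$, $1\le i\le d$ and $h\in\{\cos,\sin\}$, put $X_\alpha(x)=h(k\cdot x)\mathbf e_i$. Given a map $F_0$ and any $\varepsilon>0$, define
$$F_\xi=F_0+\varepsilon\sum_\alpha\xi_\alpha e^{-s\omega(k)}X_\alpha, \tag{2.2}$$
where the $\xi_\alpha$ are independent and uniform on $[-1,1]$. We allow two settings:

- **(S)** $F_0$ is $C^1$, $\omega(k)=\log(1+|k|)$, and $s>d+1$.
- **(A)** $F_0$ is real-analytic, $\omega(k)=|k|$, and $s>0$.

In (S), the perturbation is $C^r$ when $s>d+r$. A property that holds almost surely for every $F_0$ is therefore *prevalent* [16] among $C^r$ maps, for each integer $r\ge1$.

Parameters carry the product topology. We write $\partial_\alpha=\partial/\partial\xi_\alpha$ and $\beta_\alpha=e^{-(d+1)\omega(k)}$, so that $\sum_\alpha\beta_\alpha<\infty$. Define
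$$\Xi_L=\{\xi:|\det DF_\xi(0)|\ge1/L\},\qquad L=1,2,\ldots.$$
The open set $\bigcup_L\Xi_L$ has probability one. Indeed, with all other parameters fixed, $\det DF_\xi(0)$ is a nonzero polynomial in the coefficients of the $d$ fields $\sin(x_i)\mathbf e_i$.

The derivatives $DF_\xi$ are bounded and equicontinuous. Hence there is a ball $U$ about $0$, depending on $L$, such that
$$F_\xi\text{ is injective on }U\text{ and }|\det DF_\xi|\ge1/(2L)\text{ on }U,\qquad\xi\in\Xi_L. \tag{2.3}$$

## 3. The spectral theorem

**Theorem 3.1 (KMD for almost every noisy map).** *Let $d\ge1$ and $\sigma>0$, and assume (S) or (A). For almost every $\xi$, the Koopman operator (1.2) of $F=F_\xi$ has the following properties, with $C$ depending on $F$ and $\sigma$.*

*(i) There are infinitely many nonzero eigenvalues, and all are algebraically simple. When they are listed by decreasing modulus, they and their projections satisfy*
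$$\Big|\log|\lambda_j|+\sigma(j/v_d)^{2/d}\Big|\le Cj^{2/d-1/d},\qquad\|\Pi_j\|\le\exp(Cj^{1/d}). \tag{3.1}$$

*(ii) For every integer $t\ge1$,*
$$\mathcal K^t=\sum_{j=1}^\infty\lambda_j^t\,\Pi_j, \tag{3.2}$$
*and the series converges absolutely in trace norm. For every $g\in L^2$, the resulting KMD (1.3) converges absolutely and uniformly on $\mathbb T^d$.*

*(iii) The left eigenfunctions are complete in $L^2$. The right eigenfunctions span the $L^2$ closure of $\{f\circ F:f\in C(\mathbb T^d)\}$, which is all of $L^2$ if $F$ is a homeomorphism.*

*Proof.* See section 4.3. ∎

Both error exponents in (3.1) are of order $j^{1/d}$, and neither can be improved in general (section 6.2). The leading term is that of $e^{\sigma\Delta}$ and does not depend on the dynamics. The span in (iii) is the largest possible, since every eigenfunction with $\lambda\ne0$ is a function of $F(x)$.

For continuous time, consider
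$$dx=b(x)\,dt+\sqrt{2\sigma}\,dW,$$
with generator $\mathcal A=\sigma\Delta+b\cdot\nabla$ and Koopman semigroup $e^{t\mathcal A}$.

**Theorem 3.2 (KMD for almost every diffusion).** *Let $b_0$ be a real-analytic vector field on $\mathbb T^d$, let $\sigma,\varepsilon,s>0$, and put $b=b_0+\varepsilon\sum_\alpha\xi_\alpha e^{-s|k|}X_\alpha$. For almost every $\xi$, all eigenvalues $\Lambda_j$ of $\mathcal A$ are algebraically simple, and*
$$\|\Pi_j\|\le\exp\big(C(1+|\Lambda_j|)^{1/2}\big),\qquad e^{t\mathcal A}=\sum_je^{t\Lambda_j}\Pi_j.$$
*The series converges absolutely in trace norm for every $t>0$.*

*Proof.* See Appendix D. ∎

### 3.1. Connections with previous work

Spectral methods for stochastic Koopman operators are developed in [5, 7, 8]. For reversible processes, the operator is self-adjoint with respect to the stationary measure, and (1.3) is classical. For a general compact Koopman operator, the Riesz decomposition gives only an asymptotic expansion as $t\to\infty$, with finitely many modes and a remainder. Noisy propagators on the torus are studied in [22]. We know of no earlier theorem giving generic completeness, or convergence at a fixed time, for (1.2).

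For diffusions, completeness of the eigenvectors and Jordan chains is classical [1, 13]. Lidskii's theory [20] sums the expansion by Abel-type methods after grouping terms. Absolute convergence requires bounds on individual projections, and these can grow quickly for non-normal operators. For the non-self-adjoint harmonic oscillator, their growth destroys convergence at small times [10]. The new content of Theorem 3.2 is the bound on each projection, in every dimension, and the absolute convergence it implies.

Without noise, discrete expansions involve Pollicott–Ruelle resonances of hyperbolic systems. Explicit decompositions and spectra appear in [2, 24], and analytic function spaces and counting bounds in [12, 18]. Our theorems need noise but no hyperbolicity. The argument for simplicity below is a standard splitting argument, in the tradition of Uhlenbeck [25]. Jézéquel [19] proves generic simplicity for expanding maps by a related method.

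The idea that random perturbations reduce non-normality is due to others. For matrices, it underlies Davies' conjecture [9] and the results in [3, 4, 17], where every entry is perturbed. Hager [14] and Sjöstrand [23] obtain Weyl laws for differential operators with random coefficients. Here only the map is random, so the perturbations are highly structured. Our lower bound for products uses analytic growth estimates in the spirit of Donnelly and Fefferman [11]. Our upper bound combines Banach's indicatrix formula with Jensen's formula.

## 4. Condition numbers of Koopman eigenvalues

### 4.1. Ill-conditioned eigenvalues move quickly

The first estimate says that changes in the map couple every pair of left and right eigenvectors.

**Proposition 4.1.** *For each $L$ there is $C_L$ with the following property. Let $\xi\in\Xi_L$ and $1\le N\le\infty$. Let $u$ and $v$ be right and left eigenvectors of $T_N$ for the same eigenvalue $\lambda\ne0$. Then*
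$$\sum_\alpha\beta_\alpha\big|\langle(\partial_\alpha T_N)u,v\rangle\big|\ge|\lambda|\,e^{-C_L\mu(\lambda)}\|u\|\,\|v\|. \tag{4.1}$$

*Proof.* See Appendix A. ∎

A simple eigenvalue satisfies $\partial_\alpha\lambda=\langle(\partial_\alpha T_N)u,v\rangle/\langle u,v\rangle$. In that case, (4.1) reads
$$\kappa(\lambda)\le e^{C_L\mu(\lambda)}\sum_\alpha\beta_\alpha\Big|\frac{\partial_\alpha\lambda}{\lambda}\Big|. \tag{4.2}$$
The same coupling splits multiple eigenvalues.

**Proposition 4.2.** *Almost surely, all eigenvalues of every $T_N$ with $N<\infty$, and all nonzero eigenvalues of $T_\infty$, are algebraically simple.*

*Proof.* See Appendix B. ∎

### 4.2. Eigenvalues move slowly on average

For integers $m\ge1$, let
$$I_m=\{\lambda\ne0:m\le\mu(\lambda)^2<m+1\}.$$

**Proposition 4.3.** *Let $T(\zeta)$ be a holomorphic family of operators on a Hilbert space, defined near $|\zeta|\le3$, with*
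$$s_i(T(\zeta))\le C_0\exp(-c_0i^{2/d}). \tag{4.3}$$
*Suppose that for real $\zeta$ the spectrum is symmetric under complex conjugation. Consider countably many $C^1$ branches $\lambda(\zeta)$ of nonzero eigenvalues, defined on subintervals of $[-1,1]$, with no eigenvalue used more often than its multiplicity. Then*
$$\int_{-1}^1\sum_{\lambda(\zeta)\in I_m}\Big|\frac{\lambda'(\zeta)}{\lambda(\zeta)}\Big|\,d\zeta\le Cm^{3d/2+1},$$
*where $C$ depends only on $C_0$, $c_0$ and $d$.*

*Proof.* See Appendix C. ∎

We apply this to $T_N$ with $\zeta=\xi_\alpha$, holding the other parameters fixed. For $|\zeta|\le3$, we have $\|T_Ne_k\|\le e^{-\sigma|k|^2+C|k|}$. Summing over columns as in (2.1) gives (4.3), uniformly in $N$, $\alpha$ and the other parameters. For real $\zeta$, the operator preserves real functions, so its spectrum is symmetric. Its simple eigenvalues form countably many analytic branches. Fubini's theorem therefore gives
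$$\mathbb E\sum_{\lambda\in\operatorname{Sp}(T_N)\cap I_m}\Big|\frac{\partial_\alpha\lambda}{\lambda}\Big|\le Cm^{3d/2+1}, \tag{4.4}$$
uniformly in $N$ and $\alpha$.

### 4.3. Proof of Theorem 3.1

*Step 1: a uniform bound.* Fix $L$, put $B=C_L+1$, and define
$$Z_N=\sum_{\lambda\in\operatorname{Sp}(T_N)\setminus\{0\}}\kappa(\lambda)e^{-B\mu(\lambda)}.$$
By Proposition 4.2, (4.2) and (4.4),
$$\mathbb E[\mathbf 1_{\Xi_L}Z_N]\le C\sum_\alpha\beta_\alpha\sum_{m\ge1}m^{3d/2+1}e^{-\sqrt m}<\infty,$$
uniformly for $1\le N\le\infty$. By Fatou's lemma, almost every $\xi\in\Xi_L$ satisfies
$$Z_\infty<\infty\qquad\text{and}\qquad\liminf_{N\to\infty}Z_N<\infty.$$
Fix such a $\xi$ for which Proposition 4.2 also holds. Taking the union over $L$ covers almost every parameter.

*Step 2: the expansion.* Choose a subsequence of finite $N$ along which $Z_N\le Z<\infty$. Let $r\in(0,1)$ be such that $T_\infty$ has no eigenvalue of modulus $r$. Let $\Pi_N^{>r}$ be the spectral projection of $T_N$ for $\{|\lambda|>r\}$. Since the matrix $T_N$ is diagonalizable,
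$$\|T_N-T_N\Pi_N^{>r}\|\le\sum_{0<|\lambda|\le r}|\lambda|\kappa(\lambda)\le Z\sup_{0<\rho\le r}\rho\,e^{B\mu(\rho)}\le Cr\,e^{B\mu(r)}.$$
Norm convergence of $T_N$ gives $\Pi_N^{>r}\to\Pi_\infty^{>r}$ in norm. The same bound therefore holds for $T_\infty$, and it tends to zero with $r$.

Restoring the constants as in section 2.2 gives $\mathcal K=\sum_j\lambda_j\Pi_j$. Moreover, $Z_\infty<\infty$ gives, for $0<r\le1$,
$$\sum_{|\lambda_j|\ge r}\|\Pi_j\|\le e^{C\mu(r)},\qquad\sum_{|\lambda_j|\le r}|\lambda_j|\,\|\Pi_j\|\le r\,e^{C\mu(r)}. \tag{4.5}$$
The projections have rank one, so their trace norms equal their operator norms. This proves (3.2).

*Step 3: the Weyl law.* Let $g\in\operatorname{span}\{e_{k_1},\ldots,e_{k_j}\}$. The trigonometric polynomial $Hg$ has degree at most $|k_j|$. Applying (A.2) below to it gives
$$\|\mathcal Kg\|\ge e^{-Cj^{1/d}}\|Hg\|\ge e^{-Cj^{1/d}-\sigma|k_j|^2}\|g\|.$$
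Together with (2.1), this shows that
$$\log s_j(\mathcal K)=-\sigma|k_j|^2+O(j^{1/d}). \tag{4.6}$$
In particular, $\mathcal K$ has infinite rank, so there are infinitely many eigenvalues.

Truncating (3.2) and using (4.5) gives $s_j(\mathcal K)\le|\lambda_j|e^{C\mu(\lambda_j)}$. On the span of the first $j$ eigenfunctions, the inverse of $\mathcal K$ is $\sum_{i\le j}\lambda_i^{-1}\Pi_i$. Its norm is at most $|\lambda_j|^{-1}e^{C\mu(\lambda_j)}$, so $s_j(\mathcal K)\ge|\lambda_j|e^{-C\mu(\lambda_j)}$.

Comparing with (4.6), we first obtain $\mu(\lambda_j)\asymp j^{1/d}$, and then both parts of (3.1).

*Step 4: uniform convergence and completeness.* Each eigenfunction has the form $\phi_j=w\circ F$, where $w=H\phi_j/\lambda_j$. This $w$ satisfies (A.3) below. Hence (A.2) gives
$$\|\phi_j\|_\infty\le\|w\|_\infty\le e^{C\mu(\lambda_j)}\|\phi_j\|.$$
With (3.1), this proves absolute and uniform convergence of (1.3).

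By (3.2), the right eigenfunctions span the closure of the range of $\mathcal K$. This is the space in (iii), because the range of $H$ is dense in $C(\mathbb T^d)$.

Finally, suppose that $g$ pairs to zero with every left eigenfunction. Then $\mathcal Kg=0$, so the analytic function $Hg$ vanishes on the open set $F(U)$. Hence $g=0$. ∎

## 5. Reduced-order models and data-driven computation

In this section, $F$ is any map satisfying the conclusions of Theorem 3.1. The estimates (4.5) follow from (3.1), so they remain available.

### 5.1. Truncated decompositions are nearly optimal

The best operator-norm approximation of $\mathcal K^t$ with rank less than $J$ has error $s_J(\mathcal K^t)$, and it generally changes with $t$. One set of Koopman modes comes close to this error at all times.

**Theorem 5.1.** *There is $C$ such that, for all integers $J,t\ge1$,*
$$\Big\|\mathcal K^t-\sum_{j<J}\lambda_j^t\Pi_j\Big\|\le e^{CJ^{1/d}}|\lambda_J|^t\le e^{2CJ^{1/d}}s_J(\mathcal K^t).$$

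*Proof.* The left side is at most $|\lambda_J|^{t-1}\sum_{j\ge J}|\lambda_j|\,\|\Pi_j\|$. Inverting $\mathcal K^t$ on the span of the first $J$ eigenfunctions gives
$$s_J(\mathcal K^t)\ge|\lambda_J|^t\Big/\sum_{j\le J}\|\Pi_j\|.$$
Both claims now follow from (4.5). ∎

### 5.2. Convergence of Extended DMD

Take $M$ independent snapshot pairs $(x^{(m)},y^{(m)})$, where $x^{(m)}$ is uniform and $y^{(m)}$ is its successor under (1.1). Use the dictionary $\{e_k:|k|\le N\}$. The Extended DMD matrix [26] is $\widehat K=\widehat G^{-1}\widehat A$, where
$$\widehat G_{lk}=\frac1M\sum_m\overline{e_l(x^{(m)})}\,e_k(x^{(m)}),\qquad\widehat A_{lk}=\frac1M\sum_m\overline{e_l(x^{(m)})}\,e_k(y^{(m)}).$$

**Theorem 5.2.** *(i) If $\delta=\operatorname{dist}(z,\operatorname{Sp}(\mathcal K))>0$, then*
$$\|(z-\mathcal K)^{-1}\|\le\delta^{-1}e^{C\mu(\delta)}.$$

*(ii) Let $N=\lceil\sqrt{(\log M)/\sigma}\rceil$. For large $M$, with probability at least $1-1/M$, the Hausdorff distance between $\operatorname{Sp}(\widehat K)\cup\{0\}$ and $\operatorname{Sp}(\mathcal K)$ is at most*
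$$M^{-1/2}\exp\big(C\sqrt{\log M}\big).$$

*Proof.* See Appendix E. ∎

For a normal operator, the resolvent norm in (i) is exactly $\delta^{-1}$. Almost every noisy Koopman operator meets this bound up to a subpolynomial factor. Part (ii) covers the entire spectrum, including its accumulation point at zero.

## 6. Examples

We give three examples, each marking a limit of Theorem 3.1:

- the cat map, which shows that an exceptional set is necessary;
- perturbed doubling maps, which show that the exponents are sharp;
- a contraction with bounded noise, for which the KMD fails robustly.

### 6.1. Arnold's cat map

Let $F(x)=Ax$ with $A=\begin{pmatrix}2&1\\1&1\end{pmatrix}$. The following computation is standard; see [22]. We have
$$\mathcal Ke_k=e^{-\sigma|k|^2}e_{Ak}.$$
For $k\ne0$, the points $k,Ak,\ldots,A^{t-1}k$ are distinct nonzero lattice points. Their squared lengths therefore sum to at least $ct^2$. It follows that
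$$0<\|T_\infty^t\|\le e^{-c\sigma t^2}.$$
So $\operatorname{Sp}(\mathcal K)=\{0,1\}$. Since $\mathcal K$ is injective, its only eigenfunctions are constants, and (3.2) fails for every $t$.

In contrast, almost every small perturbation (2.2) of this map has a complete system of eigenfunctions in $L^2$.

### 6.2. Sharpness for perturbed doubling maps

Take $F_0(x)=2x$ in setting (A), with $s=2$. Choose $\varepsilon$ so small that $f=F_\xi-F_0$ satisfies $|f|\le1/4$ for $|\operatorname{Im}x|\le1$, and $\|Df\|\le1$ on $\mathbb T^d$. Then $F=F_\xi$ is a covering map, so $\|g\circ F\|\ge c\|g\|$. Hence
$$s_j(\mathcal K)\ge c\,e^{-\sigma|k_j|^2}. \tag{6.1}$$

We now change the norm, as in [12]. For $k\ne0$, shift the contour by $ik/|k|$ in the matrix entry $\mathcal K_{lk}=\int e_{-l}\,\mathcal Ke_k$. This gives
$$e^{-3|l|/2}\,|\mathcal K_{lk}|\,e^{3|k|/2}\le\exp\big(-\sigma|k|^2-|k|/4-|l|/2\big).$$
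The bound also holds for $k=0$.

On the larger Hilbert space with Fourier weight $e^{-3|k|/2}$, the $j$th singular value is thus at most $Cj\exp(-\sigma|k_j|^2-|k_j|/4)$. Every $\lambda_j$ remains an eigenvalue there. Weyl's inequality for products of eigenvalues gives
$$\sum_{j\le J}\big(\log|\lambda_j|+\sigma|k_j|^2\big)\le-cJ^{1+1/d}$$
for large $J$. Consequently,
$$|\lambda_j|\le\exp\big(-\sigma|k_j|^2-cj^{1/d}\big)\quad\text{for infinitely many }j. \tag{6.2}$$
So the eigenvalues can differ from those of $e^{\sigma\Delta}$ by the full factor allowed in (3.1).

Suppose that $\log\|\Pi_j\|=o(j^{1/d})$. Then (3.1) and (3.2) would give
$$s_j(\mathcal K)\le\sum_{i\ge j}|\lambda_i|\,\|\Pi_i\|\le|\lambda_j|\,e^{o(j^{1/d})},$$
contradicting (6.1) and (6.2). Thus $\limsup_j j^{-1/d}\log\|\Pi_j\|>0$ almost surely.

### 6.3. Bounded noise

Let $d=1$. Replace the Gaussian by a bounded density that is positive on $(-1/8,1/8)$ and zero elsewhere. Let $F$ be $C^1$-close to $x/2$ on $[-1,1]$, so that $0<F'\le\theta<1$ there. Let $x_+$ be the fixed point of $F+1/8$ in this interval, and put $I=(x_+,1)$.

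A trajectory starting in $I$ satisfies $x_t\le x_++\theta^t$. At each step it stays in $I$ with positive probability. Once it leaves $I$, it cannot return. Therefore
$$0<a(t):=\langle\mathcal K^t\mathbf 1_I,\mathbf 1_I\rangle\le C^t\theta^{t(t+1)/2}.$$

Suppose that $a(t)=\sum_jc_j\lambda_j^t$ converged absolutely for $t\ge t_0$, with distinct nonzero eigenvalues $\lambda_j$. Then $\sum_{t\ge t_0}a(t)z^t$ would have a pole at $1/\lambda_j$ whenever $c_j\ne0$. But this function is entire and nonzero, a contradiction. So the KMD fails on a $C^1$-open set of maps.

## 7. Conclusions

With Gaussian noise, almost every system on a torus has a discrete Koopman mode decomposition that converges absolutely. Non-normality costs at most a factor $\exp(Cj^{1/d})$ in the $j$th mode, while the eigenvalues decay like $\exp(-cj^{2/d})$. This answers the question of non-normal mode decompositions raised in [6] for typical noisy systems.

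The theorems do not cover zero noise. For continuous $g$ and fixed $t$, the functions $\mathcal K^tg$ converge uniformly to $g\circ F_0^t$ as $\sigma,\varepsilon\to0$. Deterministic evolution is therefore a limit of convergent discrete decompositions, even when its spectrum is continuous. Our constants are not uniform in this limit. It remains to understand how the modes combine to form the wave packets of Rigged DMD.

The theorems also do not give genericity within the volume-preserving class. That would require a version of Proposition 4.1 that uses only divergence-free perturbations.

## Appendix A. Coupling of left and right eigenvectors

Write $\mathcal T_\delta=\{x+iy:x\in\mathbb T^d,\ |y|<\delta\}$. The norm $\|\cdot\|_\infty$ is always taken on the real torus.

**Lemma A.1.** *Let $f\ne0$ be holomorphic on $\mathcal T_\delta$, with $|f|\le e^R\|f\|_\infty$ there and $R\ge1$. Then*
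$$\int_{\mathbb T^d}\log\frac{\|f\|_\infty}{|f|}\le C(d,\delta)\,R. \tag{A.1}$$
*If $f_1$ and $f_2$ both satisfy this hypothesis and $\xi\in\Xi_L$, then*
$$\|f_1\cdot(f_2\circ F_\xi)\|\ge e^{-CR}\|f_1\|_\infty\|f_2\|_\infty, \tag{A.2}$$
*where $C$ is independent of $\xi\in\Xi_L$.*

*Proof.* Normalize the supremum norms to one. The function $\psi=R^{-1}\log|f|-1$ is plurisubharmonic and nonpositive on $\mathcal T_\delta$. Its maximum on $\mathbb T^d$ is $-1$.

We use the compactness theorem for subharmonic functions [15, Theorem 3.2.12]. On a connected domain, a sequence that is locally bounded above either tends locally uniformly to $-\infty$ or has a subsequence converging in $L^1_{\rm loc}$. It follows that all such $\psi$ are bounded in $L^1(\mathcal T_{\delta/2})$.

The average $\rho(y)=\int\psi(x+iy)\,dx$ is convex and nonpositive. Hence
$$\rho(y/2)\le\tfrac12\big(\rho(0)+\rho(y)\big)\le\tfrac12\rho(0).$$
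Integrating over $|y|<\delta$ gives $|\rho(0)|\le C$, which proves (A.1).

By (2.3), a change of variables and (A.1),
$$\int_U\log\frac1{|f_1\cdot(f_2\circ F_\xi)|}\le\int_{\mathbb T^d}\log\frac1{|f_1|}+2L\int_{\mathbb T^d}\log\frac1{|f_2|}\le CR.$$
Jensen's inequality on $U$ gives (A.2). ∎

*Proof of Proposition 4.1.* Write $F=F_\xi$ and $\mu=\mu(\lambda)$, and put $w=Hu/\lambda$.

*Step 1: analytic growth.* The right eigenvalue equation is $u=P_N(w\circ F)$. Thus $\|u\|\le\|w\|_\infty$ and $|\hat u(k)|\le\|w\|_\infty$. The left eigenvalue equation is
$$\lambda\,\hat v(-k)=e^{-\sigma|k|^2}\int v\,e^{ik\cdot F},\qquad0<|k|\le N.$$
Consequently, both $f=w$ and $f=v$ satisfy
$$|\hat f(k)|\le\min\big(1,|\lambda|^{-1}e^{-\sigma|k|^2}\big)\|f\|_\infty. \tag{A.3}$$
Splitting the Fourier series at $|k|=C\mu$, we obtain
$$\sup_{\mathcal T_1}|w|\le e^{C\mu}\|w\|_\infty,\qquad\sup_{\mathcal T_1}|v|\le e^{C\mu}\|v\|_\infty. \tag{A.4}$$

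*Step 2: the product is not small.* Normalize $\|w\|_\infty=\|v\|_\infty=1$. Then $\|u\|\,\|v\|\le1$. Since $w$ has mean zero, some partial derivative $w_i=\partial w/\partial x_i$ satisfies $\|w_i\|_\infty\ge c$.

By Cauchy's estimate, Lemma A.1 applies to $v$ and $w_i$ on $\mathcal T_{1/2}$, with $R=C\mu$. Therefore
$$f:=v\cdot(w_i\circ F)\quad\text{satisfies}\quad\|f\|\ge e^{-C\mu}.$$

*Step 3: the perturbations detect the product.* For some fixed $\gamma>0$,
$$\sum_k|\hat f(k)|^2e^{2\gamma\omega(k)}\le e^{C\mu}.$$
In (S), this holds with $\gamma=1$, because $\|f\|_{C^1}\le e^{C\mu}$. In (A), all the maps $F_\xi$ send one fixed thin tube into $\mathcal T_{1/2}$. So $f$ is holomorphic and bounded by $e^{C\mu}$ on that tube, which gives the claim.

Set $p=s+d+1$ and $\vartheta=p/(p+\gamma)$. Hölder's inequality gives
$$\|f\|^2\le\Big(\sum_k|\hat f(k)|^2e^{2\gamma\omega(k)}\Big)^{\vartheta}\Big(\sum_k|\hat f(k)|^2e^{-2p\omega(k)}\Big)^{1-\vartheta}.$$
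It follows that
$$\sum_k|\hat f(k)|e^{-p\omega(k)}\ge e^{-C\mu}.$$
For $\alpha=(k,i,h)$, differentiating (1.2) gives
$$\langle(\partial_\alpha T_N)u,v\rangle=\lambda\,\varepsilon\,e^{-s\omega(k)}\int h(k\cdot x)f(x)\,dx.$$
The absolute values of the cosine and sine integrals sum to at least $|\hat f(k)|$. Multiplying by $\beta_\alpha$ and summing proves (4.1). ∎

## Appendix B. Almost sure simplicity

*Proof of Proposition 4.2.* Fix $N$ and write $T=T_N$. Throughout, $\xi$ lies in the open set $\bigcup_L\Xi_L$. We use the following property:

> $(*)$ If $u$ and $v$ are right and left eigenvectors for the same eigenvalue, then $\langle(\partial_\alpha T)u,v\rangle\ne0$ for some $\alpha$.

For nonzero eigenvalues, this is Proposition 4.1. It also holds for the eigenvalue zero when $N<\infty$. In that case, $v$ is a nonzero trigonometric polynomial and $Hu$ is a nonconstant one. So $v\cdot(\nabla Hu)\circ F$ does not vanish identically on $U$.

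Call a basic open set of the product topology a *box*. Take a box $\mathcal B$ and a disc $D$ whose boundary avoids the spectrum for all $\xi\in\mathcal B$. If $N=\infty$, require $0\notin\overline D$. Countably many such pairs cover all relevant pairs $(\xi,\lambda)$.

Let $\mathfrak D(\xi)$ be the discriminant of the eigenvalues in $D$. It is continuous, and real-analytic in any finite set of coordinates. If it is nonzero somewhere, it is nonzero on a smaller box. Fix all coordinates beyond the finitely many that define the two boxes. Then $\mathfrak D$ is a nonzero analytic function of the remaining ones. By Fubini's theorem, its zero set is null.

It remains to rule out $\mathfrak D\equiv0$. Suppose this holds, and choose a parameter that maximizes the number of distinct eigenvalues in $D$. Near it, no eigenvalue splits. Hence some eigenvalue $\lambda(\xi)$ has constant multiplicity at least two, and it depends analytically on each coordinate.

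Within this neighborhood, move to a parameter at which the order $q$ of the resolvent pole at $\lambda(\xi)$ is maximal. Let $\Pi$ be the spectral projection. The leading Laurent coefficient is
$$Q=(T-\lambda)^{q-1}\Pi\ne0.$$
The ranges of $Q$ and its transpose consist of right and left eigenvectors, respectively. Consider the identity
$$\partial_\alpha(z-T)^{-1}=(z-T)^{-1}(\partial_\alpha T)(z-T)^{-1}.$$
The left side has a pole of order at most $q+1$. On the right, the coefficient of $(z-\lambda)^{-2q}$ is $Q(\partial_\alpha T)Q$.

If $q\ge2$, this coefficient vanishes for every $\alpha$, contradicting $(*)$.

If $q=1$, we obtain $\Pi(\partial_\alpha T)\Pi=(\partial_\alpha\lambda)\Pi$. Since $\Pi$ has rank at least two, there are nonzero right and left eigenvectors with $\langle u,v\rangle=0$. This pair contradicts $(*)$. ∎

## Appendix C. The length of eigenvalue paths

*Proof of Proposition 4.3.* On the Hilbert tensor product, define
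$$Y_+=\tfrac12\big(T^2\otimes T+T\otimes T^2\big),\qquad Y_-=\tfrac1{2i}\big(T^2\otimes T-T\otimes T^2\big).$$
Let $\zeta$ be real and let $\lambda\ne0$ be an eigenvalue of $T(\zeta)$. Then $\bar\lambda$ is also an eigenvalue. Taking the tensor product of the two eigenvectors shows that
$$f_+=\operatorname{Re}(\lambda|\lambda|^2),\qquad f_-=\operatorname{Im}(\lambda|\lambda|^2)$$
are eigenvalues of $Y_+$ and $Y_-$, respectively.

Fix $Y=Y_\pm$. For real $a\ne0$, put
$$D_a(\zeta)=\det\big(1-Y(\zeta)/a\big).$$
The operator $Y$ is $T\otimes T$ times a uniformly bounded operator. The singular values of $T\otimes T$ are the products $s_i(T)s_l(T)$. Hence (4.3) gives
$$\sup_{|\zeta|\le3}\log|D_a(\zeta)|\le\sum_{i,l}\log\Big(1+\frac{Ce^{-c_0(i^{2/d}+l^{2/d})}}{|a|}\Big)\le C\Big(1+\log^+\frac1{|a|}\Big)^{d+1}.$$
Let $n(a)$ count the zeros of $D_a$ in $[-1,1]$. By Jensen's formula,
$$n(a)\le C\Big(1+\log^+\frac1{|a|}\Big)^{d+1}-\log|D_a(0)|. \tag{C.1}$$

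For every $y\in\mathbb C$ and $r>0$,
$$\int_{-r}^r\log|1-y/a|\,da\ge0.$$
Indeed, replacing $y$ by $\operatorname{Re}y$ can only decrease $\int_{-r}^r\log|a-y|\,da$, and among real $y$ the minimum is at zero.

Now $D_a(0)=\prod_i(1-y_i/a)$, where the $y_i$ are the eigenvalues of $Y(0)$. They decay stretched-exponentially, so we may integrate the logarithm term by term. This gives $\int_{-r}^r\log|D_a(0)|\,da\ge0$. Integrating (C.1), we obtain
$$\int_{-r}^rn(a)\,da\le Cr\Big(1+\log^+\frac1r\Big)^{d+1}. \tag{C.2}$$

For $\lambda\in I_m$, we have $e^{-m}<|\lambda|\le Ce^{-m}$. Thus $|f_\pm|\le r:=Ce^{-3m}$. By (4.3) and Weyl's inequality, at most $Cm^{d/2}$ eigenvalues lie in $I_m$ for each $\zeta$.

The integral of $|f'|$ over a measurable set equals the integral, over $a$, of the number of solutions of $f=a$ in that set. Applying this to every branch and using (C.2) gives
$$\int_{-1}^1\sum_{\lambda\in I_m}|f_\pm'|\,d\zeta\le Cm^{d/2}\int_{-r}^rn(a)\,da\le Ce^{-3m}m^{3d/2+1}.$$
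Finally, the real derivative of $\lambda\mapsto\lambda|\lambda|^2$ has singular values $3|\lambda|^2$ and $|\lambda|^2$. Therefore
$$|\lambda'/\lambda|\le e^{3m}\big(|f_+'|+|f_-'|\big)\quad\text{on }I_m,$$
and the proposition follows. ∎

## Appendix D. Diffusions

*Proof of Theorem 3.2.* The eigenvalue $0$ of $\mathcal A$ is simple, since the transition density is positive. As in section 2.2, we study $\mathcal A'=P_\infty\mathcal AP_\infty$ on $V_\infty$.

Let $\Lambda$ be an eigenvalue of $\mathcal A'$, with right and left eigenvectors $u$ and $v$. Both are smooth by elliptic regularity. Put $\lambda=e^\Lambda$ and $\mu=\mu(\lambda)$. When $\|u\|=1$,
$$\Lambda=-\sigma\|\nabla u\|^2+\int(b\cdot\nabla u)\bar u.$$
Hence $|\Lambda|\le C\mu^2$.

*Step 1: analytic growth.* Choose $\delta>0$ so that $\sum_k|\hat b(k)|e^{\delta|k|}\le C$ uniformly in $\xi$. For $k\ne0$,
$$(\sigma|k|^2+\Lambda)\hat u(k)=\widehat{b\cdot\nabla u}(k),\qquad(\sigma|k|^2+\Lambda)\hat v(k)=-ik\cdot\widehat{bv}(k).$$
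Take $R=C'\mu$ with $C'$ large. For $|k|\ge R$, we have $|\sigma|k|^2+\Lambda|\ge\sigma|k|^2/2$.

For any $\ell>0$, consider the finite sums
$$S_u=\sum_k|k|\,|\hat u(k)|e^{\delta\min(|k|,\ell)},\qquad S_v=\sum_k|\hat v(k)|e^{\delta\min(|k|,\ell)}.$$
By the two equations and the convolution inequality, the terms with $|k|\ge R$ contribute at most a fraction $C/R\le1/2$ of each sum. The other terms contribute at most $e^{C\mu}\|u\|$ and $e^{C\mu}\|v\|$, respectively.

Letting $\ell\to\infty$ proves (A.4) on $\mathcal T_\delta$, with $w=u$. Steps 2 and 3 of the proof of Proposition 4.1 now apply with $F$ equal to the identity. They give
$$\sum_\alpha\beta_\alpha\big|\langle(\partial_\alpha\mathcal A')u,v\rangle\big|\ge e^{-C\mu}\|u\|\,\|v\|. \tag{D.1}$$

The resolvent of $\mathcal A'$ is compact, norm-continuous in $\xi$, and holomorphic in finite sets of coordinates. By (D.1), property $(*)$ holds. Appendix B therefore shows that all eigenvalues are almost surely simple. Since $\partial_\alpha\Lambda=\partial_\alpha\lambda/\lambda$, (D.1) also gives (4.2) for the condition number of $\Lambda$.

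*Step 2: singular values.* Allow one parameter to be complex, with modulus at most $3$. Then
$$\operatorname{Re}\int(\mathcal A'g)\bar g\le-\tfrac\sigma2\|\nabla g\|^2+C\|g\|^2.$$
Consider the volume of a $j$-dimensional parallelepiped evolving under $e^{t\mathcal A'}$. Its logarithmic growth rate is at most the sum of the $j$ largest eigenvalues of $\tfrac\sigma2\Delta+C$. Thus
$$\prod_{i\le j}s_i(e^{\mathcal A'})\le\exp\big(Cj-cj^{1+2/d}\big),$$
which implies (4.3).

Apply Proposition 4.3 to the branches $e^{\Lambda(\zeta)}$. Step 1 of section 4.3 then gives, almost surely,
$$\sum_j\|\Pi_j\|\,e^{-C\mu(e^{\Lambda_j})}<\infty.$$
This proves the bound on the projections. It also proves absolute convergence of $\sum_je^{t\Lambda_j}\Pi_j$ for every $t>0$.

*Step 3: identification of the sum.* We use Keldysh's theorem [13, Chapter V, §10]: a relatively compact perturbation of a self-adjoint operator with Schatten-class resolvent has a complete system of eigenvectors and Jordan chains. It applies to $\mathcal A=\sigma\Delta+b\cdot\nabla$.

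All eigenvalues are simple, so the eigenvectors are complete. The series and $e^{t\mathcal A}$ are bounded operators that agree on them. Hence they are equal. ∎

## Appendix E. Resolvent and sampling bounds

*Proof of Theorem 5.2.* (i) By (3.2),
$$(z-\mathcal K)^{-1}=\frac1z+\sum_j\frac{\lambda_j}{z(z-\lambda_j)}\Pi_j.$$
Since $0\in\operatorname{Sp}(\mathcal K)$, both $|z|$ and $|z-\lambda_j|$ are at least $\delta$. The $j$th coefficient also equals $(z-\lambda_j)^{-1}-z^{-1}$. Its modulus is therefore at most
$$\min\big(2/\delta,\ |\lambda_j|/\delta^2\big).$$
Split the sum at $|\lambda_j|=\min(\delta,1)$ and apply (4.5).

(ii) We first prove a perturbation bound. Let $E$ be compact with $\|E\|\le\eta$, where $\eta$ is small. By (i), for $0\le\tau\le1$, the spectrum of $\mathcal K+\tau E$ lies in the open $\delta_*$-neighborhood of $\operatorname{Sp}(\mathcal K)$, where
$$\delta_*=\eta\,e^{C\mu(\eta)}.$$

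By (3.1), at most $C\mu(\eta)^d$ eigenvalues have modulus above $\delta_*$. Each component of the neighborhood thus has diameter at most $C\mu(\eta)^d\delta_*$. By continuity of spectral projections in $\tau$, every component not containing zero contains an eigenvalue of $\mathcal K+E$. Zero belongs to both spectra. Hence, after increasing $C$,
$$\operatorname{dist}_{\rm H}\big(\operatorname{Sp}(\mathcal K+E),\operatorname{Sp}(\mathcal K)\big)\le\eta\,e^{C\mu(\eta)}. \tag{E.1}$$

Let $P$ be the orthogonal projection onto the dictionary. Then $\mathbb E\widehat G=I$, and $\mathbb E\widehat A$ represents $P\mathcal KP$. Each matrix entry is an average of $M$ independent variables of modulus one. Hoeffding's inequality and a union bound give, with probability at least $1-1/M$,
$$\|\widehat K-P\mathcal KP\|\le CN^d\sqrt{(\log M)/M}.$$
Our choice of $N$ also gives $\|\mathcal K(1-P)\|\le CN^d/M$.

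The operator
$$\widetilde{\mathcal K}=\mathcal KP+(\widehat K-P\mathcal KP)P$$
vanishes on the orthogonal complement of the dictionary, and its compression to the dictionary is $\widehat K$. Its spectrum is therefore $\operatorname{Sp}(\widehat K)\cup\{0\}$. Moreover,
$$\|\widetilde{\mathcal K}-\mathcal K\|\le M^{-1/2}(\log M)^C.$$
Applying (E.1) completes the proof. ∎
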